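\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\calD}{\mathcal D}
\newcommand{\D}{\partial}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Finite generation of geometric limits]{A short proof that geometric limits without parabolics are finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
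Biringer and Souto proved that when a sequence of discrete, possibly unfaithful representations of a finitely generated group into $\PSL_2\BC$ converges both algebraically and geometrically, the geometric limit is finitely generated unless it contains a parabolic. We give a short proof. Once tameness and the covering theorem are granted, it consists of a shortest path argument and an application of Poincar\'e duality.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finitely generated group $\Gamma$, and write $\calD(\Gamma)$ for the space of homomorphisms $\Gamma\to\PSL_2\BC$, injective or not, whose image is discrete, torsion free and non-elementary. A sequence $(\rho_i)$ in $\calD(\Gamma)$ can have a limit in two senses. It converges {\em algebraically} to $\rho$ if $\rho_i(\gamma)\to\rho(\gamma)$ for each $\gamma\in\Gamma$, and {\em geometrically} to $G\subset\PSL_2\BC$ if the groups $\rho_i(\Gamma)$ tend to $G$ in the Chabauty topology.

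When both limits exist, $G$ contains $\rho(\Gamma)$. The inclusion can be strict \cite{JM}, and in an example of Thurston \cite{Thurston2} the group $G$ is infinitely generated. For faithful representations this is always caused by parabolics: by work of Anderson--Canary \cite{AC} together with the tameness theorem, $G=\rho(\Gamma)$ if $\rho(\Gamma)$ has none. Biringer and Souto \cite{BS} discovered that for unfaithful representations $\rho(\Gamma)$ can have infinite index in $G$ even when $G$ has no parabolics. Their main theorem says that $G$ is nevertheless of finite rank.

\begin{sat}[Biringer--Souto]\label{main}
Suppose that $\Gamma$ is finitely generated and that a sequence in $\calD(\Gamma)$ has an algebraic limit $\rho$ and a geometric limit $G$. If no element of $G$ is parabolic, then $G$ is finitely generated.
\end{sat}

They also gave a criterion for the two limits to agree.

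\begin{sat}[Biringer--Souto]\label{max-cyclic}
Let $\rho$ and $G$ be the algebraic and geometric limits of a sequence in $\calD(\Gamma)$. If $\rho(\Gamma)$ has no parabolics and each of its maximal cyclic subgroups remains maximal cyclic in $G$, then $G=\rho(\Gamma)$.
\end{sat}

The results of \cite{BS} were later used in the study of hyperbolic $3$-manifolds of bounded rank \cite{BS2}. The purpose of this note is to give a simpler proof of Theorem \ref{main}, which yields Theorem \ref{max-cyclic} as well. Both follow in a few lines from the next statement, where $b_1(H)=\dim\Hom(H,\BR)$.

\begin{sat}\label{descent}
Let $\rho$ and $G$ be the algebraic and geometric limits of a sequence in $\calD(\Gamma)$, and let $H$ be a finitely generated group without parabolics such that $\rho(\Gamma)\subset H\subsetneq G$. Then by adjoining to $H$ finitely many elements of $G$, each having a positive power in $H$, one can obtain a group $H'$ with $b_1(H')<b_1(H)$.
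\end{sat}

The plan of choosing an extremal intermediate group $H$, and of asking whether the degenerate ends of $\BH^3/H$ embed in $\BH^3/G$, is that of \cite{BS}. Like that paper, we rely on tameness and on the covering theorem. The simplification lies in the treatment of the two possible answers.

If all degenerate ends embed, one has to show that $H=G$. In \cite[Section 4]{BS} this is done by mapping a core of $\BH^3/H$ to an approximating manifold and extending the map to a covering. That requires a core with smooth strictly convex boundary towards the convex cocompact ends, $C^2$-control of the map, a radial extension over those ends, and Jacobi field estimates for the extension. We borrow from \cite{BS} the device of capping off the degenerate ends, but need none of the rest. We join two points of a fiber by a shortest path with null-homotopic image, and observe that this path is a geodesic and hence constant. It is enough for the map to be locally $2$-bilipschitz. The estimate involved is the one in the usual proof of the Morse lemma, and the argument is a coarse variant of the classical fact that local isometric embeddings into non-positively curved spaces are $\pi_1$-injective \cite[II.4.14]{BH}.

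If some degenerate end does not embed, one has to enlarge $H$ while lowering a complexity. In \cite[Section 5]{BS} the complexity is $|\chi|$. Following an idea of Kapovich, it is shown to drop by comparing deformation spaces, using the hyperbolization theorem and Ahlfors--Bers theory. A remark at the end of that section states, without proof, that a homological computation shows that $b_1$ drops too. The choice of $b_1$ is therefore due to Biringer and Souto; we supply a proof of their remark. They preferred deformation spaces with a view to a variant for type-preserving sequences with cusps, which we do not discuss.

Section \ref{sec:preli} collects the background. The two cases above occupy sections \ref{sec:one} and \ref{sec:higher}, and the theorems are deduced in section \ref{sec:main}.

\section{Preliminaries}\label{sec:preli}

Everything in this section is standard. Hyperbolic $3$-manifolds are complete and orientable, and cohomology has real coefficients.

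\subsection{Geometric convergence}
From now on, $(\rho_i)$ is a sequence in $\calD(\Gamma)$ with algebraic limit $\rho$ and geometric limit $G$. It is a consequence of J\o rgensen's inequality that $\rho(\Gamma)$ is non-elementary and that some neighborhood of the identity meets $\rho_i(\Gamma)$ trivially for all large $i$; see \cite{JK} and \cite[Section 4]{Kapovich}. In particular, $G$ is discrete and torsion free. Put
$$N=\BH^3/G,\qquad N_i=\BH^3/\rho_i(\Gamma),$$
and let $y\in N$ and $y_i\in N_i$ be the projections of a fixed point $o\in\BH^3$.

We use the following description of geometric convergence \cite[Theorem E.1.13]{BP}. Given $R>0$, there are for all large $i$ smooth maps $\tilde\phi_i:B(o,R)\to\BH^3$ that fix $o$, converge to the inclusion in the $C^\infty$-topology, and descend to embeddings
$$\phi_i:B(y,R)\to N_i.$$

Choose generators $s_1,\dots,s_r$ of $\Gamma$, and let $a_k$ be the geodesic segment from $o$ to $\rho(s_k)o$. It projects to a loop, still denoted by $a_k$, in the quotient of $\BH^3$ by any group between $\rho(\Gamma)$ and $G$. We always take $R$ so large that $B(o,R)$ contains these segments.

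\begin{lem}\label{generate}
For large $i$, the loops $\phi_i\circ a_k$ generate $\pi_1(N_i,y_i)$.
\end{lem}

\begin{proof}
The lift of $\phi_i\circ a_k$ starting at $o$ ends at $\tilde\phi_i(\rho(s_k)o)$. This point and $\rho_i(s_k)o$ both belong to the orbit $\rho_i(\Gamma)o$, and both tend to $\rho(s_k)o$. The injectivity radius of $N_i$ at $y_i$ is bounded below, so the two points eventually agree. Thus $\phi_i\circ a_k$ represents $\rho_i(s_k)$.
\end{proof}

If $N$ is closed and $R$ exceeds its diameter, then $\phi_i$ is a diffeomorphism $N\to N_i$, and the lemma gives $G=\rho(\Gamma)$. All three theorems hold trivially in that case, so {\em we assume from now on that $N$ is not compact.}

\subsection{Ends}
Let $H\subset G$ be finitely generated, non-elementary and without parabolics. Write $M=\BH^3/H$, and let $\pi:M\to N$ be the covering map. By the Tameness Theorem of Agol \cite{Agol} and Calegari--Gabai \cite{CG}, a hyperbolic $3$-manifold with finitely generated fundamental group is the interior of a compact manifold. So $M$ has finitely many ends, each with a product neighborhood $S\times[0,\infty)$. Here $S$ is a closed surface, and $\chi(S)<0$ since $H$ is non-elementary and has no parabolics.

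The convex core $CC(M)$ has compact frontier by Ahlfors' finiteness theorem \cite{Ahlfors}. Each end therefore has a neighborhood that is either disjoint from $CC(M)$ or contained in its interior. The end is called {\em convex cocompact} in the first case and {\em degenerate} in the second. Removing open neighborhoods of the degenerate ends from $CC(M)$ leaves a compact set.

\begin{named}{Covering Theorem}[Thurston \cite{Thurston}, Canary \cite{Canary}]
Every degenerate end of $M$ has a product neighborhood $S\times[0,\infty)$ that $\pi$ maps onto a smoothly embedded product $S'\times[0,\infty)\subset N$ by the formula $(p,t)\mapsto(\sigma(p),t)$, where $\sigma:S\to S'$ is a finite covering.
\end{named}

We fix such a neighborhood for each degenerate end, and call the degree of $\sigma$ the {\em degree} of the end.

\begin{bem}
This is the form in which the theorem is quoted in \cite{BS}. Canary's wording, for $N$ non-compact and $M$ without cusps, is that $\pi$ is finite-to-one on a neighborhood $U$ of the end; see also \cite[Section 8]{survey}. Here is the passage from that wording to the one above. Take $U$ to be a closed product neighborhood. Then $\pi|_U$ is proper, since a sequence leaving the end with bounded image would stay at bounded distance from one fiber of $\pi$. So the unbounded component $W$ of $U\setminus\pi^{-1}(\pi(\D U))$ finitely covers a component $W'$ of $N\setminus\pi(\D U)$. The images of $\pi_1(M)$ and $\pi_1(W')$ generate a finitely generated subgroup of $\pi_1(N)$. In the corresponding cover of $N$, the set $W'$ lifts homeomorphically to an unbounded open set with compact frontier. By tameness this contains a product neighborhood of an end, whose preimage in $W$ is the desired $S\times[0,\infty)$.
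\end{bem}

\subsection{Nearest point retractions}
Let $K$ be a closed metric neighborhood of $CC(M)$. Its preimage in $\BH^3$ is convex, so there is a nearest point retraction $\kappa:M\to K$, and each $p\in M$ is joined to $\kappa(p)$ by a geodesic segment that depends continuously on $p$. If a path $\beta$ stays at distance at least $t$ from $K$, then
\begin{equation}\label{contraction}
\length(\kappa\circ\beta)\le\frac{\length(\beta)}{\cosh t};
\end{equation}
see \cite[Section 1.3]{EM}. Indeed, in $\BH^3$ the broken geodesic through $p,\kappa(p),\kappa(q),q$ has angles at least $\pi/2$, and when $p$ and $q$ are at distance at least $t$ from the convex set this gives
$$\cosh d(p,q)-1\ge\cosh^2t\,\big(\cosh d(\kappa(p),\kappa(q))-1\big).$$

\section{Ends of degree one}\label{sec:one}

In this section we prove:

\begin{prop}\label{degree-one}
Let $H$ be a finitely generated group without parabolics such that $\rho(\Gamma)\subset H\subset G$. If every degenerate end of $M=\BH^3/H$ has degree one, then $H=G$.
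\end{prop}

\begin{proof}
Given $g\in G$, let $x,x'\in M$ be the projections of $o$ and $go$. As $G$ acts freely on $\BH^3$, it suffices to show that $x=x'$.

Choose a smooth path $\alpha$ from $x$ to $x'$, and a closed metric neighborhood $K$ of $CC(M)$ containing $\alpha$ and the loops $a_1,\dots,a_r$. Write $u=d(\cdot,K)$. Let $U_1,\dots,U_n$ be open product neighborhoods of the degenerate ends, obtained by truncating those of the Covering Theorem. We take them so deep that their closures are pairwise disjoint, lie in the interior of $K$, and miss $\alpha$ and the $a_k$. By hypothesis, $\pi$ is injective on each surface $S_j=\D U_j$. The set
$$V=\{u<31\}\setminus(U_1\cup\dots\cup U_n)$$
is a $3$-manifold with boundary $S_1\cup\dots\cup S_n$. It is bounded, since it lies within bounded distance of the compact set $CC(M)\setminus\bigcup U_j$. Taking first $R$ and then $i$ large, we get an immersion $f=\phi_i\circ\pi:V\to N_i$ such that
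\begin{enumerate}
\item $\frac12\Vert v\Vert\le\Vert df(v)\Vert\le2\Vert v\Vert$ for every tangent vector $v$,
\item $f$ is injective on each $S_j$,
\item $f(x)=f(x')=y_i$, and the loops $f\circ a_k$ generate $\pi_1(N_i,y_i)$.
\end{enumerate}
The last property is Lemma \ref{generate}. The index $i$ now stays fixed.

We begin by capping off the surfaces $S_j$. Let $\hat N_j$ be the cover of $N_i$ corresponding to $f_*\pi_1(S_j)$. By (2), the restriction of $f$ to a thin collar of $S_j$ in $V$ lifts to an embedding into $\hat N_j$. Every loop in $\hat N_j$ is homotopic into the interior of this collar, and so has zero intersection number with the lift of $S_j$. Hence the lift of $S_j$ separates $\hat N_j$. Let $P_j$ be the closure of the side opposite to the collar, and glue along the $S_j$ to form
$$Y=V\cup P_1\cup\dots\cup P_n.$$
This is a $3$-manifold without boundary. By the choice of sides, $f$ and the projections $P_j\to N_i$ fit together to a local homeomorphism $F:Y\to N_i$. We give $Y$ the smooth structure and the metric that make $F$ a local isometry, and extend $u$ continuously to $Y$ by setting it equal to $0$ on the $P_j$.

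Call a path from $x$ to $x'$ in $Y_0=\{u\le30\}\subset Y$ {\em admissible} if its image under $F$ is a null-homotopic loop. By (3), a suitable product of the loops $a_k^{\pm1}$ followed by $\alpha$ is admissible. The set $Y_0$ is the union of a compact set and of the $P_j$, which are closed subsets of complete manifolds. Thus paths in $Y_0$ that start at $x$ and have bounded length stay in a compact subset of $Y_0$. Admissibility is preserved by uniform limits, so the Arzel\`a--Ascoli theorem provides a shortest admissible path $\gamma$.

\begin{claim}
We have $u<30$ along $\gamma$.
\end{claim}

Suppose not. Since $u$ vanishes at $x$ and $x'$, there is a subpath $\beta$ of $\gamma$ along which $u\ge3$, which reaches $u=30$, and whose endpoints have $u=3$. It lies in $V$, and its length $\ell$ in the metric of $M$ is at least $54$. Let $\beta'$ be the path that goes from the initial point of $\beta$ straight to $K$, follows $\kappa\circ\beta$, and goes straight back to the endpoint of $\beta$. The segments from $p$ to $\kappa(p)$, for $p$ on $\beta$, avoid the interior of $K$ and hence the $U_j$. Sliding along them is a homotopy from $\beta$ to $\beta'$ in $V\cap Y_0$ with fixed endpoints, so replacing $\beta$ by $\beta'$ keeps $\gamma$ admissible. By \eqref{contraction} and $\cosh3>10$, the length of $\beta'$ in $M$ is at most $6+\ell/10$. Since $\ell>40$, property (1) gives
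$$\length_Y(\beta')\le12+\frac\ell5<\frac\ell2\le\length_Y(\beta).$$
This contradicts the minimality of $\gamma$ and proves the claim.

So $\gamma$ lies in the open subset $\{u<30\}$ of $Y$. It is therefore locally length minimizing in $Y$, that is, a geodesic. Then $F\circ\gamma$ is a null-homotopic geodesic loop in $N_i$, and lifts to a geodesic segment in $\BH^3$ with equal endpoints. Hence $\gamma$ has length zero, and $x=x'$.
\end{proof}

\section{Ends of higher degree}\label{sec:higher}

We turn to the homological statement announced in \cite[Section 5]{BS}.

\begin{prop}\label{higher-degree}
Let $H\subset G$ be finitely generated, non-elementary and without parabolics, and suppose that $M=\BH^3/H$ has a degenerate end of degree $d\ge2$. Then there is a group $H'\subset G$, generated by $H$ and finitely many elements that have positive powers in $H$, with $b_1(H')<b_1(H)$.
\end{prop}

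\begin{proof}
Let $\sigma:S\to S'$ be the covering associated with the end. Choose a base point on $S$ and a lift of it to $\BH^3$, so as to identify $\pi_1(M)$ with $H$ and $\pi_1(N)$ with $G$. Let $Q\subset G$ be the image of $\pi_1(S')$, and put $H'=\langle H,Q\rangle$. The group $Q$ is finitely generated, and each of its elements has a positive power in $H$ because $\sigma$ is a finite covering. In particular, a homomorphism $H'\to\BR$ that vanishes on $H$ is zero, so the restriction map
$$\Hom(H',\BR)\to\Hom(H,\BR)=H^1(M)$$
is injective. Suppose for a contradiction that it is also surjective.

Let $L\subset H^1(S)$ be the image of $H^1(M)$, and let $A=\sigma^*H^1(S')$. Every homomorphism $H\to\BR$ extends to $H'$, which contains $Q$, so its restriction to $\pi_1(S)$ is pulled back from $\pi_1(S')$. In other words, $L\subset A$.

Now consider orthogonal complements for the cup product pairing on $H^1(S)$. The manifold $M$ deformation retracts to a compact submanifold $C$ having $S$ as a boundary component. By Poincar\'e--Lefschetz duality, the image of $H^1(C)$ in $H^1(\D C)$ is its own orthogonal complement. A class in $L^\perp$, extended by zero to the other components of $\D C$, is orthogonal to this image and so belongs to it. Thus $L^\perp\subset L$, and
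$$A^\perp\subset L^\perp\subset L\subset A.$$
On the other hand, $\sigma^*$ multiplies the non-degenerate pairing on $H^1(S')$ by $d$, so $A\cap A^\perp=0$. Hence $A^\perp=0$, that is, $A=H^1(S)$. This is impossible, since $\chi(S)=d\chi(S')<0$ gives
\[
\dim H^1(S)=2-d\chi(S')>2-\chi(S')\ge\dim A.\qedhere
\]
\end{proof}

\section{Proofs of the theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{descent}]
Since $H\ne G$, Proposition \ref{degree-one} shows that some degenerate end of $\BH^3/H$ has degree at least $2$. Proposition \ref{higher-degree} then provides $H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ minimize $b_1$ over all finitely generated groups with $\rho(\Gamma)\subset H\subset G$. It has no parabolics, since $G$ has none. If $H$ were a proper subgroup of $G$, Theorem \ref{descent} would contradict minimality. So $G=H$ is finitely generated.
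\end{proof}

\begin{proof}[Proof of Theorem \ref{max-cyclic}]
If $\rho(\Gamma)\ne G$, then Theorem \ref{descent} with $H=\rho(\Gamma)$ yields $g\in G\setminus\rho(\Gamma)$ and $k\ge2$ with $g^k\in\rho(\Gamma)$. The element $g^k$ is loxodromic, so its centralizer $Z$ in $G$ is infinite cyclic. Every cyclic subgroup of $G$ containing $g^k$ lies in $Z$. Hence $Z\cap\rho(\Gamma)$ is maximal cyclic in $\rho(\Gamma)$. It is not maximal cyclic in $G$, because $g\in Z$.
\end{proof}

\begin{bem}
The proof of Theorem \ref{main} shows that $G$ is the only minimizer of $b_1$. So if $G$ has no parabolics, then $b_1(G)\le b_1(\rho(\Gamma))$, with equality exactly when $G=\rho(\Gamma)$.
\end{bem}

\end{document}
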